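# Degenerate premodular categories of rank seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the degenerate premodular categories of rank 7 up to braided equivalence, with no unitarity assumption. There are 52, of which 36 are not symmetric. We also prove two results valid in every rank: a structure theorem for involutions of modular categories with few fixed objects, and a lower bound for the rank of a pseudo-unitary premodular category with Tannakian centre.

## 1. Introduction

We work over $\mathbb C$. A premodular category $\mathcal C$ is a braided fusion category with a spherical structure. It is *modular* if its Müger centre $\mathcal C'$ is trivial, and *degenerate* otherwise.

**Previous results.** Premodular categories were classified through rank 3 by Ostrik [O1]. Their fusion rules were found in rank 4 by Bruillard [B], and in rank 5, assuming pseudo-unitarity, by Bruillard and Ortiz [BO]. The best result I know is due to Dong and Schopieray [DS], who list the braided equivalence classes through rank 6.

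For modular categories, modular data have been tabulated much further, by Ng, Rowell and Wen [NRW] and numerically in [BCPT]. So the part of rank 7 that remained untreated is the degenerate case, which we settle here. We do not use those tables, and we prove nothing new about modular categories of rank 7.

**New results.** Write $\mathcal C(A,q)$ for the pointed braided category of a quadratic form $q$ on an abelian group $A$. Write $D_n$, $Q_n$, $SD_n$ for the dihedral, quaternion and semidihedral groups of order $n$, and put $V=\mathbb Z_2^2$.

**Theorem 1.** *Up to braided equivalence there are exactly 52 degenerate premodular categories of rank 7.*

*Sixteen are symmetric. They are $\mathrm{Rep}(G)$ for the twelve groups with seven conjugacy classes, and $\mathrm{Rep}(G,z)$ for $G=D_{16},Q_{16},SD_{16},SL_2(3)$, with $z$ the central involution.*

*The other 36 have Müger centre $\mathrm{Rep}(G)$ and are equivariantizations $\mathcal D^G$ of modular categories, as follows.*

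| $G$ | $\mathcal D$ | fusion rules of $\mathcal D^G$ | number |
|---|---|---|---|
| $\mathbb Z_2$ | $\mathcal C(\mathbb Z_{11},q)$ | $\mathrm{Rep}(D_{22})$ | 2 |
| $\mathbb Z_2$ | $\mathcal C(\mathbb Z_8,q)$ | $\mathrm{Rep}(D_{16})$ | 8 |
| $V$ | $\mathcal C(\mathbb Z_4,q)$ | $\mathrm{Rep}(D_{16})$ | 8 |
| $V$ | $\mathcal C(\mathbb Z_4,q)$ | $\mathrm{Rep}(SD_{16})$ | 4 |
| $A_4$ | $\mathcal C(\mathbb Z_2,q)$ | $\mathrm{Rep}(SL_2(3))$ | 2 |
| $D_8$ | $\mathcal C(\mathbb Z_2,q)$ | $\mathrm{Rep}(D_{16})$ | 4 |
| $D_8$ | $\mathcal C(\mathbb Z_2,q)$ | $\mathrm{Rep}(SD_{16})$ | 2 |
| $\mathbb Z_2$ | fusion rules of $PSU(3)_4$ | $PSU(2)_{12}$ | 6 |

As in [BO], we pass to the modular category $\mathcal D$ and count orbits. Counting alone allows $\mathcal D$ to have rank as large as 121, so structural results are needed. The main one is the following. A *Fibonacci category* has simple objects $\mathbf 1,Z$ with $Z\otimes Z\cong\mathbf 1\oplus Z$.

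**Theorem 2.** *Let $\mathbb Z_2=\langle t\rangle$ act by ribbon autoequivalences on a modular category $\mathcal D$.*

*(a) If $\mathbf 1$ is the only simple object fixed by $t$, then $\mathcal D$ is pointed of odd rank.*

*(b) Suppose that $t$ fixes exactly two simple objects $\mathbf 1,X$ and that $\mathcal D$ is not integral. Then $\mathcal D$ is the Deligne product of one or two Fibonacci categories and a pointed category of odd rank. The object $X$ is the product of the generators of the Fibonacci factors.*

Part (a) is an analogue of the classical fact that a finite group with a fixed-point-free involutory automorphism is abelian. Fixed-point-free automorphisms of fusion rings were studied in [S1]. The same method gives a general rank bound.

**Theorem 3.** *Let $\mathcal C=\mathcal D^G$ be a pseudo-unitary braided fusion category whose Müger centre is $\mathrm{Rep}(G)$, of rank $k$. Let $\mathbb K$ be the field generated by its Frobenius–Perron dimensions. Then*
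$$\operatorname{rank}\mathcal C\ \ge\ k\,[\mathbb K:\mathbb Q].$$
*In particular, $\mathcal C$ is integral if $\operatorname{rank}\mathcal C<2k$.*

*Suppose that $k\ge2$, that $\mathcal C$ is not integral, and that $\operatorname{rank}\mathcal C\le 2k+1$. Then either $\mathcal D$ is a Fibonacci or Ising category, or $G=\mathbb Z_2$ and $\mathcal D$ is a product of two Fibonacci categories interchanged by $G$.*

The last case is the example $PSU(2)_8$ of [BO]. To my knowledge all three theorems are new.

## 2. Background

Standard facts quoted without reference can be found in [EGNO] and [DGNO]. Integral fusion categories are pseudo-unitary. A pseudo-unitary category has a unique spherical structure with positive dimensions, and every tensor autoequivalence preserves it.

### 2.1. Modular categories

Let $\mathcal D$ be modular, with dimensions $d_X$, twists $\theta_X$, unnormalized matrix $S$ and global dimension $N$. The twists are roots of unity. The characters of the Grothendieck ring $K(\mathcal D)$ are $\omega_X(Y)=S_{XY}/d_X$ for $X\in\operatorname{Irr}\mathcal D$. We have the orthogonality and balancing relations
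$$\sum_Y\omega_X(Y)\,\omega_{X'}(Y^*)=\delta_{XX'}\frac{N}{d_X^2},\qquad \theta_X\theta_YS_{XY}=\sum_ZN_{XY}^Z\theta_Zd_Z. \tag{1}$$
A modular subcategory splits off as a Deligne factor, with complement its centralizer.

Let $A$ be the group of invertible objects. The double braiding with $A$ gives a faithful grading $\mathcal D=\bigoplus_{\xi\in\widehat A}\mathcal D_\xi$, with components of equal dimension, and
$$\theta_{a\otimes Y}=\theta_a\,\xi(a)\,\theta_Y\qquad(a\in A,\ Y\in\operatorname{Irr}\mathcal D_\xi). \tag{2}$$

We record three consequences.

**(M1)** If $A=\{\mathbf 1,e\}$ and $e\otimes-$ fixes a simple object of trivial degree, then $\theta_e=1$ by (2). Hence $\theta_{e\otimes Y}=-\theta_Y$ for every simple $Y$ of nontrivial degree.

**(M2)** A ribbon autoequivalence fixes $X$ if and only if it preserves $\omega_X$. So it fixes every $X$ for which $\omega_X$ is Galois conjugate to FPdim. There are $[\mathbb K:\mathbb Q]$ such objects, where $\mathbb K$ is the field of Frobenius–Perron dimensions.

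**(M3)** Suppose the dimensions are positive, $\mathbb K$ is quadratic with conjugation $\sigma$, and $\omega_X=\sigma\circ\dim$. Then (1) gives $\sigma(N)=N/d_X^2$. Applying $\sigma$ again gives $d_X\sigma(d_X)=\pm1$.

### 2.2. Equivariantization

If $\mathrm{Rep}(G)\subseteq\mathcal C'$ has its standard ribbon structure, then $\mathcal C=\mathcal D^G$ for a premodular $\mathcal D$ with a $G$-action by ribbon autoequivalences. The category $\mathcal D$ is modular exactly when $\mathcal C'=\mathrm{Rep}(G)$ [Br]. In that case braided equivalence classes of $\mathcal C$ correspond to such actions, taken up to braided equivalence of $\mathcal D$ and automorphisms of $G$ [DGNO, §4].

Each simple $X\in\mathcal D$ has a stabilizer $G_X$ and a class $\alpha_X\in H^2(G_X,\mathbb C^\times)$. The simple objects of $\mathcal D^G$ over the orbit of $X$ correspond to the irreducible $\alpha_X$-projective representations of $G_X$ [BN]. We call their number the *contribution* of the orbit.

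By Schur's theorem, the contribution is the number of conjugacy classes of $\alpha_X$-regular elements. Here $g$ is *regular* if $\alpha_X(g,h)=\alpha_X(h,g)$ for all $h\in G_X$ commuting with $g$. If the contribution is 1, then $|G_X|$ is a square. We use two further facts.

**(E1)** If $H$ fixes $X,Y,Z$ and $N_{XY}^Z=1$, then $\alpha_Z=\alpha_X\alpha_Y$ on $H$. Indeed, $\mathrm{Hom}(Z,X\otimes Y)$ is a one-dimensional projective representation. In particular, $N_{XX}^X=1$ implies $\alpha_X=1$.

**(E2)** If $g$ fixes $X$, then $X$ has a lift $\tilde X\in\mathcal D^{\langle g\rangle}$, unique up to tensoring with a character of $\langle g\rangle$. An element $h\in G_X$ commuting with $g$ multiplies the equivariant structure by $(\alpha_X(g,h)/\alpha_X(h,g))^{\pm1}$. So $h$ fixes $\tilde X$ if and only if $\alpha_X(g,h)=\alpha_X(h,g)$.

For an action of $\mathbb Z_2=\langle t\rangle$, let $\chi$ be the sign character, and let $I(Y)$ be the induced equivariant object on $Y\oplus tY$. The classes $I(Y)$ span an ideal of $K(\mathcal D^{\langle t\rangle})$. We denote the quotient ring by $R_t$. In it $\chi=-1$, and chosen lifts of the fixed simple objects form a $\mathbb Z$-basis.

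### 2.3. Classifications that we use

**(C1)** The nontrivial finite groups with $k\le7$ conjugacy classes are as follows [VV]. All semidirect products listed are Frobenius groups.

- $k=2$: $\mathbb Z_2$.
- $k=3$: $\mathbb Z_3,\ S_3$.
- $k=4$: $\mathbb Z_4,\ V,\ D_{10},\ A_4$.
- $k=5$: $\mathbb Z_5,\ D_8,\ Q_8,\ D_{14},\ \mathbb Z_5\rtimes\mathbb Z_4,\ \mathbb Z_7\rtimes\mathbb Z_3,\ S_4,\ A_5$.
- $k=6$: $\mathbb Z_6,\ D_{12}$, the dicyclic group of order 12, $D_{18},\ \mathbb Z_3^2\rtimes\mathbb Z_2,\ \mathbb Z_3^2\rtimes\mathbb Z_4,\ \mathbb Z_3^2\rtimes Q_8,\ PSL_2(7)$.
- $k=7$: $\mathbb Z_7,\ D_{16},\ Q_{16},\ SD_{16},\ D_{22},\ SL_2(3),\ \mathbb Z_{13}\rtimes\mathbb Z_3,\ \mathbb Z_7\rtimes\mathbb Z_6,\ \mathbb Z_{13}\rtimes\mathbb Z_4,\ \mathbb Z_{11}\rtimes\mathbb Z_5,\ S_5,\ A_6$.

**(C2)** A non-integral modular category of rank at most 5 has one of the following fusion rules [RSW, BNRW].

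- Rank 2: Fib.
- Rank 3: Ising, $PSU(2)_5$.
- Rank 4: $\mathrm{Fib}\boxtimes\mathrm{Vec}_{\mathbb Z_2}$, $\mathrm{Fib}\boxtimes\mathrm{Fib}$, $PSU(2)_7$.
- Rank 5: $SU(2)_4$, $PSU(2)_9$, $PSU(3)_4$.

**(C3)** A non-pointed integral modular category of rank at most 13 has simple objects of dimensions
$$(1,1,2,2,2,2,3,3),\quad(1,1,1,2,2,2,2,2,2,3)\quad\text{or}\quad(1,1,1,1,2,2,2,2,2,2,2).$$
This is the computer-assisted main theorem of [ABPP].

**(C4)** The braided fusion categories with the fusion rules of $PSU(2)_{12}$ are the semisimplified categories $SO(3)_v$ with $v^2$ a primitive 14th root of unity. See [MPS, Cor. 8.8], as applied in [BGNPRW, §3], and also [TW]. The category depends only on $v^2$, and its generating object has twist $v^4$.

## 3. Gauging a cyclic group

In this section $\mathcal D$ is modular with positive dimensions, and a cyclic group $\langle g\rangle$ of order $n\geq 2$ acts on it.

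Since $H^4(\mathbb Z_n,\mathbb C^\times)=0$, the action comes from a faithfully graded crossed braided extension $\mathcal F=\bigoplus_{j\in\mathbb Z_n}\mathcal F_j$ of $\mathcal F_0=\mathcal D$ [ENO1, Thm 7.12]. Its equivariantization $\mathcal B=\bigoplus_j\mathcal B_j$ is nondegenerate and pseudo-unitary of dimension $n^2N$ [DGNO, §4]. We give $\mathcal B$ its positive spherical structure, so it is modular. Its trivial component is $\mathcal B_0=\mathcal D^{\langle g\rangle}$.

Let $\chi\in\mathcal B_0$ be a faithful character of $\langle g\rangle$. Its double braiding with $\mathcal B_j$ is $\zeta^j$, for a primitive $n$th root of unity $\zeta$. Thus $\theta_{\chi\otimes M}=\zeta\theta_M$ for $M\in\operatorname{Irr}\mathcal B_1$, and $\chi$ acts freely on $\operatorname{Irr}\mathcal B_1$.

Choose orbit representatives $M_1,\dots,M_f$, with dimensions $m_i$ and twists $\mu_i$. Their images are the simple objects of $\mathcal F_1$. For $Y\in\mathcal D$, define a nonnegative integer matrix $L_Y$ by $Y\otimes M_i=\bigoplus_j(L_Y)_{ij}M_j$ in $\mathcal F_1$. The vector $m=(m_i)$ satisfies $L_Ym=d_Ym$.

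The free $\chi$-orbits in $\operatorname{Irr}\mathcal B_0$ consist of the lifts of the $g$-fixed simple objects $X$. Choose one lift $\tilde X$ of each, with $\tilde{\mathbf 1}=\mathbf 1$. The next lemma gives the known properties of the crossed $S$-matrix (compare [De, JMNR]).

**Lemma 4.**

*(a) The number of $g$-fixed simple objects is $f$, and the matrix $P=(S_{\tilde X,M_i}/\sqrt N)_{X,i}$ is unitary.*

*(b) The characters of $K(\mathcal B_0)$ with value $\zeta$ at $\chi$ are exactly the $\psi_i=S_{-,M_i}/m_i$.*

*(c) Row $X$ of $P$ is a common eigenvector of the matrices $L_W$, $W\in\mathcal B_0$, with eigenvalues $\omega_X(W)$. Different rows have different systems of eigenvalues.*

*Proof.* We have $S_{\chi\otimes U,W}=\zeta^jS_{U,W}$ for $W\in\mathcal B_j$. Consider two spaces of functions on $\operatorname{Irr}\mathcal B$:

- the $\chi$-invariant functions supported on $\mathcal B_1$;
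- the functions $F$ supported on $\mathcal B_0$ with $F(\chi\otimes U)=\zeta F(U)$.

The unitary matrix $S/(n\sqrt N)$ maps the first space to the second, and its inverse maps the second to the first. Functions in the second space vanish off the free orbits. In the orthonormal bases indexed by orbits, this isomorphism has matrix $P$. This proves (a).

Characters as in (b) are linearly independent elements of the second space, so there are at most $f$ of them. The $\psi_i$ are $f$ distinct ones.

For (c), note that $S_{\tilde X,-}/d_X$ is a character of $K(\mathcal B)$. It is constant on $\chi$-orbits and equals $\omega_X$ on $\mathcal B_0$. Applying it to $W\otimes M_i$ gives the eigenvector equation. Its value on the object induced from $Y\in\mathcal D$ is $n\,\omega_X(Y)$, so the eigenvalues determine $X$. ∎

We next apply the Frobenius–Schur indicator formula in $\mathcal B$. The idea of bounding dimensions with this formula appears in [B, BGNPRW].

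**Lemma 5.** *Let $n=2$ and $g=t$. For every simple $Y\in\mathcal D$,*
$$\lambda(Y):=\frac1N\sum_{i,j}(L_Y)_{ij}\,m_im_j\,(\mu_i/\mu_j)^2\in\{0,1,-1\}.$$

*Proof.* Bantay's formula [NS, Thm 7.5], extended additively, reads
$$\nu_2(W)=\frac1{\dim\mathcal B}\sum_{U,U'\in\operatorname{Irr}\mathcal B}N_{WU}^{U'}\,d_Ud_{U'}(\theta_U/\theta_{U'})^2 .$$
The squared twist is well defined on $\operatorname{Irr}\mathcal F$. The forgetful functor sends $\sum_Ud_U\theta_U^2[U]$ to $2\sum_{M\in\operatorname{Irr}\mathcal F}d_M\theta_M^2[M]$. The functional $[U']\mapsto d_{U'}\theta_{U'}^{-2}$ factors through it.

Take $W=I(Y)$. The summands $Y$ and $tY$ contribute equally, and $\dim\mathcal B=4N$. Separating $\mathcal F_0$ from $\mathcal F_1$ and using Bantay's formula in $\mathcal D$, we get
$$\nu_2(I(Y))=\nu_2(Y)+\lambda(Y).$$

By definition, $\nu_2(I(Y))$ is the trace of the rotation involution on the $t$-invariants of $\mathrm{Hom}_{\mathcal D}(\mathbf 1,(Y\oplus tY)^{\otimes2})$. This space is a sum of two rotation-stable subspaces. The first comes from $Y\otimes Y$ and $tY\otimes tY$, and the trace on it is $\nu_2(Y)$. The second comes from $Y\otimes tY$ and $tY\otimes Y$, which $t$ interchanges, so it has dimension at most 1. The trace on the second subspace is $\lambda(Y)$. ∎

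## 4. Proofs of Theorems 2 and 3

### Proof of Theorem 2(a)

By (M2), $\mathrm{FPdim}=\omega_{\mathbf 1}$, so the dimensions are positive. Lemma 4 gives $f=1$ and $m_1^2=N$, and $L_Y=(d_Y)$. Thus $\lambda(Y)=d_Y$, and Lemma 5 gives $d_Y=1$ for all simple $Y$. The rank is odd because $t$ has exactly one fixed point. ∎

### Proof of Theorem 2(b)

By (M2), $\mathbb K$ is quadratic, and $\omega_{\mathbf 1},\omega_X$ are the two conjugates of FPdim. The conclusion is invariant under Galois conjugation of $\mathcal D$, so we may assume the dimensions are positive. We use Section 3 with $n=f=2$.

Order the $M_i$ so that $\varepsilon=m_2/m_1\ge1$. Since $d_Y=(L_Y)_{11}+(L_Y)_{12}\,\varepsilon$ and $\mathcal D$ is not integral, $\varepsilon$ is irrational.

*Step 1: the ring $R_t$.* The object $X^*$ is fixed by $t$, so $X^*\cong X$. Hence the class $x$ of $\tilde X$ satisfies $x^2=\pm1+\kappa x$ with $\kappa\in\mathbb Z$. Unitarity of $P$ gives
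$$|\psi_1(x)|=\varepsilon,\qquad\psi_2(x)=-\psi_1(x)/\varepsilon^2.$$

If the sign is negative, then $\tilde X^*\cong\chi\otimes\tilde X$. So $\psi_1(x)$ is a purely imaginary root of $T^2-\kappa T+1$ and has modulus 1, a contradiction.

Thus $\tilde X$ is self-dual and $\psi_1(x)$ is real. Changing the lift if necessary, we have $\psi_1(x)=\varepsilon$ and $\psi_2(x)=-1/\varepsilon$. Hence $\kappa=\varepsilon-1/\varepsilon\ge1$.

*Step 2: $\varepsilon$ is the golden ratio $\phi$.* The ring $R_t$ acts on the lattice with basis $[M_i]-[\chi\otimes M_i]$. Here $x$ acts by a symmetric integer matrix $\begin{pmatrix}p&r\\r&s\end{pmatrix}$. Its characteristic polynomial must be the irreducible polynomial $T^2-\kappa T-1$. So
$$p+s=\kappa,\qquad ps=r^2-1,\qquad r\ne0.$$

Put $\theta=\theta_X$ and $\mu=\mu_2/\mu_1$. The balancing relations for $(\tilde X,M_1)$ and $(\tilde X,M_2)$ give
$$p=\varepsilon(\theta-r\mu),\qquad s=-(\theta+r\mu^{-1})/\varepsilon. \tag{3}$$
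Apply to the first equation a field automorphism sending $\varepsilon$ to $-1/\varepsilon$. Since $\theta$ and $\mu$ are roots of unity, we obtain $|p|,|s|\le(1+|r|)/\varepsilon$.

If $|r|\ge2$, then $ps\ge3$, so $\varepsilon>\kappa\ge4$. Then $r^2-1\le(1+|r|)^2/16$, which is false. Hence $|r|=1$ and $\{p,s\}=\{0,\kappa\}$. Now $\kappa\le2/\varepsilon<2/\kappa$, so $\kappa=1$ and $\varepsilon=\phi$.

There are two cases in (3).

- If $p=0$, then $\mu^2=\theta^2$ and $\theta+\theta^{-1}=-\phi$. So $\mu^2+\mu^{-2}=\phi-1$.
- If $s=0$, then $\mu^2=\theta^{-2}$ and $\theta+\theta^{-1}=1/\phi$. So $\mu^2+\mu^{-2}=-\phi$.

*Step 3: some simple object has dimension $\phi$.* The equation $L_Ym=d_Ym$ forces
$$L_Y=\begin{pmatrix}a&b\\b&a+b\end{pmatrix},\qquad d_Y=a+b\phi,\qquad a,b\in\mathbb Z_{\ge0}.$$
Therefore
$$\lambda(Y)=a+b\,\frac{\phi\,(\phi+\mu^2+\mu^{-2})}{1+\phi^2},$$
which equals $a+b$ or $a$ in the two cases. By Lemma 5, $a\le1$ for simple $Y$. By (M3), $d_X$ is a unit of $\mathbb Z[\phi]$. Hence
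$$d_X\in\{1,\ \phi,\ 1+\phi,\ 1+2\phi\}.$$

Write $X\otimes X=\mathbf 1\oplus cX\oplus W\oplus tW$, where $W$ has no fixed summand. Then $c\equiv\kappa\equiv1\pmod2$, so $d_X^2\equiv1+d_X$ modulo $2\mathbb Z[\phi]$. This excludes $d_X=1$ and $d_X=1+2\phi$.

If $d_X=1+\phi$, then $2+3\phi=1+c+c\phi+2d_W$. This forces $c=1$ and $d_W=\phi$. So $X$ or $W$ is simple of dimension $\phi$.

*Step 4: splitting.* Let $Y$ be simple with $d_Y=\phi$. Then $Y\otimes Y^*=\mathbf 1\oplus Z$, with $Z$ simple and self-dual of dimension $\phi$. Also $Z\otimes Y=Y\oplus e$ with $e$ invertible. Hence $Y\cong Z\otimes e$, and $Z\otimes Z\cong Y\otimes Y^*=\mathbf 1\oplus Z$.

So $Z$ generates a Fibonacci subcategory. It is modular, because symmetric categories are integral, and therefore it is a Deligne factor of $\mathcal D$.

If $tZ\cong Z$, this factor is $t$-stable and $X\cong Z$. Otherwise, by its dimension, $tZ$ either lies in the complementary factor or equals $Z\boxtimes e'$ with $e'\ne\mathbf 1$ invertible. The latter is impossible because $tZ$ is a summand of its own square. So $Z$ and $tZ$ generate a $t$-stable product of two Fibonacci categories, and $X\cong Z\otimes tZ$.

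In both cases the centralizer is a $t$-stable modular category whose only fixed simple object is $\mathbf 1$. Part (a) finishes the proof. ∎

### Proof of Theorem 3

Use the positive spherical structures. The field $\mathbb K$ is the same for $\mathcal C$ and $\mathcal D$. Let $X$ satisfy $\omega_X=\sigma\circ\dim$ for some $\sigma\in\mathrm{Aut}(\mathbb C)$. By (M2), there are $[\mathbb K:\mathbb Q]$ such objects, all fixed by $G$. It suffices to show that every $g\in G$ is $\alpha_X$-regular, since then each such $X$ contributes $k$.

Let $h$ commute with $g\neq1$, and apply Lemma 4 to $\langle g\rangle$. The matrices $L_W$ have integer entries, so $L_W\sigma(m)=\omega_X(W)\sigma(m)$. By part (c), row $X$ of $P$ is proportional to $\sigma(m)$. Hence there is $c\ne0$ with
$$\psi_i(\tilde X)=c\,\sigma(m_i)/m_i\quad\text{for all }i. \tag{4}$$

The element $h$ acts on $K(\mathcal B_0)$, permuting the basis and fixing $\chi$. By part (b), $\psi_1\circ h=\psi_j$ for some $j$. By part (a),
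$$\sum_{gY\cong Y}|\psi_i(\tilde Y)|^2=N/m_i^2.$$
The left side is unchanged when $\psi_i$ is composed with $h$, so $m_j=m_1$. Now (4) gives $\psi_1(h\tilde X)=\psi_1(\tilde X)\ne0$. But $h\tilde X\cong\chi^l\otimes\tilde X$ for some $l$, so $\zeta^l=1$ and $h\tilde X\cong\tilde X$. By (E2), $g$ is regular. This proves the inequality.

Under the additional hypotheses, $\mathbb K$ is quadratic. The two objects $\mathbf 1,X$ above contribute $2k$. If there is no other orbit, $\mathcal D$ is Fibonacci by (C2).

Otherwise there is exactly one more orbit, and it contributes 1. Say it consists of $\ell$ objects of dimension $d$. By (1),
$$1+d_X\sigma(d_X)+\ell\,d\,\sigma(d)=0.$$
Here $d\,\sigma(d)$ is a nonzero integer, so (M3) gives $\ell\mid2$. Thus $\mathcal D$ has rank 3 or 4.

In (C2), $PSU(2)_5$ and $PSU(2)_7$ have cubic dimension fields, and the fusion rules of $\mathrm{Fib}\boxtimes\mathrm{Vec}_{\mathbb Z_2}$ have no nontrivial automorphism. So $\mathcal D$ is Ising, or a product of two Fibonacci categories whose generators form the third orbit. In the latter case their classes $\alpha$ are trivial by (E1). The contribution is 1, so their stabilizers are trivial and $|G|=2$. ∎

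## 5. Rank seven: the possible orbits

By Deligne's theorem, symmetric fusion categories correspond to pairs $(G,z)$ with $z$ central and $z^2=1$. With (C1), this gives the sixteen symmetric categories of Theorem 1.

From now on $\mathcal C$ is premodular of rank 7, and $\mathcal C'=\mathrm{Rep}(G,z)$ has rank $k$ with $2\le k\le6$.

**Lemma 6.** *$\mathcal C'$ is $\mathrm{Rep}(G)$ with its standard ribbon structure.*

*Proof.* The spherical structure of $\mathcal C'$ differs from the positive one by a central $u\in G$ with $u^2=1$. On an irreducible representation, $u$ gives the sign of the dimension and $zu$ gives the twist. Suppose $(z,u)\ne(1,1)$.

Suppose an invertible $e\in\mathcal C'$ has $(d_e,\theta_e)\ne(1,1)$. Then $e\otimes-$ changes the sign of all dimensions or of all twists. All its cycles on $\operatorname{Irr}\mathcal C$ have even length, which is impossible in rank 7. Hence $z,u\in[G,G]$. By (C1), $G$ is $D_8$ or $Q_8$.

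The invertible objects of $\mathcal C'$ form a standard copy of $\mathrm{Rep}(V)$, so we can write $\mathcal C=\mathcal E^V$. The two-dimensional representation of $G$ becomes $e\oplus e$, where $e\in\mathcal E'$ is invertible of order 2, $(d_e,\theta_e)\ne(1,1)$ and $\alpha_e\ne1$.

For simple $Y\ne\mathbf 1,e$, the objects $Y$ and $e\otimes Y$ differ in dimension or twist, so they lie in different orbits. Hence there are exactly two further orbits, each contributing 1. Their stabilizers are trivial, or equal to $V$ with nontrivial class. The latter is impossible, because $\alpha_{e\otimes Y}=\alpha_e\alpha_Y$ and $H^2(V,\mathbb C^\times)=\mathbb Z_2$.

So $\mathcal E$ has eight further simple objects, all of the same Frobenius–Perron dimension $d$. Some product of two of them contains neither $\mathbf 1$ nor $e$, so $d\in\mathbb Z$. The product $Y\otimes Y^*$ contains $\mathbf 1$ once and does not contain $e$, so $d\mid1$. Thus $\mathcal E$ is pointed, and $V$ acts faithfully on its group $\mathbb Z_{10}$. This is impossible, since $\mathrm{Aut}(\mathbb Z_{10})$ is cyclic. ∎

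Hence $\mathcal C=\mathcal D^G$ with $\mathcal D$ modular. The orbits other than $\{\mathbf 1\}$, which we call *nontrivial*, contribute $7-k$ in total.

**Lemma 7.** *If $V$ acts on $\mathcal D$, then at most half of the $V$-fixed simple objects have nontrivial class on $V$.*

*Proof.* Write $V=\langle g,h\rangle$. The algebra $R_g\otimes\mathbb C$ is commutative and semisimple. The element $h$ permutes its primitive idempotents, so it has nonnegative trace. Compute the trace in the basis of lifts. By (E2), it is the number of $V$-fixed objects with trivial class minus the number with nontrivial class. ∎

For $k\le4$ we can now list the lengths of the nontrivial orbits. A cyclic stabilizer of order $n$ contributes $n$. With trivial class, the stabilizers $S_3,D_{10},V,A_4$ contribute $3,4,4,4$. Only $V$ and $A_4$ have a nontrivial class, and with it they contribute 1 and 3. In the table, a star marks a nontrivial class and an exponent denotes repetition.

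| $G$ | lengths of the nontrivial orbits |
|---|---|
| $\mathbb Z_2$ | $(2^5),\ (1,2^3),\ (1,1,2)$ |
| $\mathbb Z_3$ | $(3^4),\ (1,3)$ |
| $S_3$ | $(6^4),\ (3,6,6),\ (3,3),\ (2,6),\ (1,6)$ |
| $\mathbb Z_4$ | $(4^3),\ (2,4)$ |
| $V$ | $(4^3),\ (2,4),\ (1^*,4,4),\ (1^*,2)$ |
| $D_{10}$ | $(10^3),\ (5,10)$ |
| $A_4$ | $(12^3),\ (6,12),\ (4),\ (1^*)$ |

Lemma 7 has removed the patterns $(1^*,1^*,4)$ and $(1^*,1^*,1^*)$ for $V$, and every pattern containing $3^*$ for $A_4$. In each of those, $\mathbf 1$ would be the only $V$-fixed object with trivial class.

For $k\ge5$ there are at most two nontrivial orbits.

## 6. The non-integral case

**Proposition 8.** *If $\mathcal D$ is not integral, then $G=\mathbb Z_2$, $\mathcal D$ has the fusion rules of $PSU(3)_4$, and $\mathcal C$ has those of $PSU(2)_{12}$. There are exactly six such $\mathcal C$.*

*Proof.* By (M2), $G$ fixes a simple object $X\ne\mathbf 1$.

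Suppose $k\ge5$. No group with five classes has square order, so $X$ contributes all of $7-k$. Then $\mathcal D$ has rank 2 and is Fibonacci. By (E1), $\alpha_X=1$, so $\mathcal C$ has rank $2k\neq7$.

So $k\le4$, and the pattern contains an orbit of length 1.

- In patterns $(1,2^3)$ and $(1,6)$, $\mathcal D$ has rank 8 and an involution has exactly two fixed objects. By Theorem 2(b), the rank cannot be divisible by 8.
- In patterns $(1^*,4,4)$, $(1^*,2)$ and $(1^*)$, some involution fixes only $\mathbf 1$ and $X$. Theorem 2(b) gives $N_{XX}^X=1$. So $\alpha_X=1$, contradicting the star.

Only $(1,1,2)$ and $(1,3)$ remain. So $\mathcal D$ has rank 5, and $G$ moves some simple object. We use (C2). In $PSU(2)_9$ the Frobenius–Perron dimensions are distinct. In $SU(2)_4$ only the two objects of Frobenius–Perron dimension $\sqrt3$ could be moved, and they have opposite twists by (M1).

Hence $\mathcal D$ has the fusion rules of $PSU(3)_4$. Its simple objects are $\mathbf 1,Y,W,U,U^*$, and only $U,U^*$ have equal Frobenius–Perron dimension. So $G=\mathbb Z_2=\langle t\rangle$, and $t$ interchanges $U$ and $U^*$. In $K(\mathcal D)$ we have
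$$Y^2=1+Y+W,\qquad YW=Y+W+U+U^*.$$

The fusion rules of $\mathcal C$ are determined by $K(\mathcal D)$ and $R_t$, since these give the sum and the difference of the multiplicities of the two lifts of each fixed object. Let $1,y,w$ be the basis of $R_t$.

The coefficient of $y$ in $y^2$ is $\pm1$. If duality sent $y$ to $-y$, it would fix $y^2$, and this coefficient would vanish. So $y$ is self-dual. After choosing the lifts suitably,
$$y^2=1+y+w.$$
Frobenius reciprocity gives $yw=y+\eta w$ with $\eta=\pm1$. Associativity then gives $w^2=1+\eta y+(1-\eta)w$.

Suppose $\eta=-1$. Any character $\psi$ of $R_t$ gives a character of $K(\mathcal C)$, with formal codegree
$$\sum_{Z\in\operatorname{Irr}\mathcal C}\psi(Z)\psi(Z^*)=2\,\psi(1+y^2+w^2)=6(1+\psi(w)).$$
Formal codegrees divide the global dimension as algebraic integers [O2], so $6$ divides $\dim\mathcal C=2N$.

On the other hand, $N$ is a formal codegree of $K(\mathcal D)$. Apply (1) to the unitary category $PSU(3)_4$. It shows that every formal codegree of this ring divides
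$$\mathrm{FPdim}(\mathcal D)=7\,(1+2\cos(2\pi/7))^2,$$
which is 7 times a unit. Thus $6\mid14$, a contradiction.

So $\eta=1$, and the fusion rules of $\mathcal C$ are uniquely determined. The category $PSU(2)_{12}$ is degenerate, non-integral and of rank 7, so it has these rules.

By (C4), the categories in question are indexed by the six primitive 14th roots of unity $v^2$. They are Galois conjugate, so all are degenerate and premodular. Their universal grading is trivial, so the spherical structure is unique and the twist $v^4$ is a braided invariant. It distinguishes all six. ∎

## 7. The integral case: $\mathcal D$ is pointed

From now on $\mathcal D$ is integral, and we give it the positive spherical structure. Let $A$ be its group of invertible objects. Recall that $d_Y^2\mid N$ for all simple $Y$. In particular, if all non-unit simple objects have the same dimension, that dimension is 1. We need two more known facts.

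**(I1)** *If $A$ is trivial, then $N$ has at least three prime divisors.* Indeed, fusion categories of dimension $p^aq^b$ are solvable, and a nontrivial solvable category has a nontrivial invertible object [ENO2, Thm 1.6, Prop. 4.5].

**(I2)** *If an odd prime $p$ divides $N$, there are $(p-1)/2$ nontrivial orbits whose objects all have the same dimension* (compare [ABPP]). Indeed, some twist $\theta_Y$ has order divisible by $p$ [NS, Thm 8.4]. Define $\hat\sigma Y$ by $\omega_{\hat\sigma Y}=\sigma\circ\omega_Y$. Integrality and (1) give $\hat\sigma\mathbf 1=\mathbf 1$ and $d_{\hat\sigma Y}=d_Y$. Galois symmetry [DLN, Thm II] states that $\sigma^2(\gamma\theta_Y)=\gamma\theta_{\hat\sigma Y}$, for a root of unity $\gamma$ independent of $Y$. Hence $\theta_{\hat\sigma Y}=\sigma^2(\theta_Y)$. This takes at least $(p-1)/2$ values, and twists are constant on orbits.

**Proposition 9.** *$\mathcal D$ is pointed.*

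*Proof.* Suppose it is not.

*At most two nontrivial orbits* (compare [S2]). If $A$ is trivial, some prime $p\ge5$ divides $N$ by (I1). By (I2), all non-unit simple objects have the same dimension, a contradiction.

So the two orbits are $A\setminus\{\mathbf 1\}$ and the set of non-invertible simple objects. By (2), the degree $\xi$ of any non-invertible simple object satisfies $\xi(a)=\theta_a^{-1}$. Thus all these objects have the same degree $\xi$, and $\xi$ is constant on $A\setminus\{\mathbf 1\}$.

If $\xi=1$, then $\theta=1$ on $A$. So all of $\mathcal D$ has trivial degree, contradicting faithfulness of the grading. If $\xi\ne1$, then $|A|=2$ and the trivial component is pointed. So $N\le4$, whereas a non-invertible object gives $N\ge6$.

*Only free orbits, with $|G|$ even.* Theorem 2(a) excludes this case.

The remaining patterns are $(3^4)$, $(1^*,4,4)$, $(1,2^3)$ and $(3,6,6)$, in which $\mathcal D$ has rank 13, 10, 8 and 16.

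*Ranks 13 and 10.* By (C3), rank 13 is impossible. In rank 10 there would be exactly two nontrivial invertible objects. They cannot form a union of orbits in the pattern $(1^*,4,4)$.

*Rank 8.* By (C3), the dimensions are $(1,1,2,2,2,2,3,3)$, and each of the two graded components has dimension 18. The nontrivial invertible object $e$ has trivial degree. Otherwise it would split off, leaving a non-pointed integral modular category of rank 4.

So the components have types $(1,1,2,2,2,2)$ and $(3,3)$. If $d_Y=2$, then $Y\otimes Y^*$ contains $e$ by parity, so $e\otimes Y\cong Y$. By (M1), the two objects of dimension 3 have opposite twists. So $G$ fixes at least four simple objects, whereas the pattern allows two.

*Rank 16.* Here $G=S_3$ and $N\equiv1\pmod3$. If $A$ is trivial, (I1) gives a prime divisor $p\ge7$ of $N$. By (I2), all three nontrivial orbits have the same dimension, a contradiction.

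If $A$ contains an orbit of length 6, then $|A|\in\{7,10,13\}$. Then $S_3$ acts faithfully on a cyclic group, which is impossible.

So $A\cong V$, and $S_3$ permutes the three nontrivial components transitively. Suppose each of them contains an invertible object. Then every component has four simple objects, while the trivial one has $1+6j$ for some $j$. This is impossible, so $A$ lies in the trivial component.

Let $a,b>1$ be the dimensions of the objects in the two long orbits. Equality of the dimensions of the components gives $4=2a^2+2b^2$ or, after relabelling, $4+6a^2=2b^2$. The first contradicts $a,b>1$. The second gives $b^2\equiv2\pmod3$. ∎

## 8. The pointed case

Now $\mathcal D=\mathcal C(A,q)$ with $q$ nondegenerate, and $G$ acts on $A$ through the orthogonal group $O(A,q)$. We write $A$ additively. By (E1), $\alpha_{a+b}=\alpha_a\alpha_b$ on common stabilizers.

**Lemma 10.** *Let $A=\{0,a,b,c\}\cong\mathbb Z_2^2$, and let $\langle g,h\rangle\le G$ be a Klein four-group. Suppose $h$ acts trivially on $A$ and $g$ interchanges $b$ and $c$. Then $\alpha_a$ is trivial on $\langle g,h\rangle$.*

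*Proof.* Let $\tilde b\in\mathcal D^{\langle h\rangle}$ lift $b$. Then $\tilde b\otimes g(\tilde b)$ is a lift of $a$ fixed by $g$. Apply (E2). ∎

**Proposition 11.** *The pair $(G,A)$ is one of*
$$(\mathbb Z_2,\mathbb Z_{11}),\quad(\mathbb Z_2,\mathbb Z_8),\quad(V,\mathbb Z_4),\quad(A_4,\mathbb Z_2),\quad(D_8,\mathbb Z_2).$$
*In the first three cases $G$ maps onto $O(A,q)=\{\pm1\}$. In the last three, the element of order 2 in $A$ has nontrivial class.*

*Proof.* **Case $k\le4$.** The order of $A$ is one more than the sum of the orbit lengths in the table of Section 5.

If $|A|$ is a prime or twice an odd prime, then $O(A,q)\subseteq\{\pm1\}$, so all orbits have length at most 2. This removes the patterns
$$(3^4),\ (1,3),\ (3,3),\ (4^3),\ (2,4),\ (1^*,4,4),\ (10^3),\ (12^3),\ (6,12),\ (4).$$

In pattern $(1,1,2)$, a group of order 5 would have a fixed subgroup of order 3.

In patterns $(6^4)$ and $(2,6)$, no transposition fixes a nonzero element. So every transposition acts as $-1$, and there is no orbit of length 6.

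In patterns $(3,6,6)$, $(1,6)$, $(5,10)$ and $(1,2^3)$, the group $A$ has order 8 or 16, and an involution $t$ has exactly two fixed points. The kernel of $1+t$ has index at most 2. It is cyclic, since its elements of order 2 are fixed. So $A$ is $\mathbb Z_{2^j}$ or $\mathbb Z_{2^{j-1}}\times\mathbb Z_2$ with $j\geq3$, and $\mathrm{Aut}(A)$ is a 2-group. This removes the first three of these patterns.

In pattern $(1,2^3)$, suppose $A$ is not cyclic. Write $\ker(1+t)=\langle a\rangle$, and take $b\notin\langle a\rangle$ of order 2. Then $tb=b+2a$, so $a+b$ is a third fixed point. Hence $A=\mathbb Z_8$.

In pattern $(1^*,2)$, Lemma 10 forces $A=\mathbb Z_4$. The patterns $(2^5)$ and $(1^*)$ give $(\mathbb Z_2,\mathbb Z_{11})$ and $(A_4,\mathbb Z_2)$.

A nondegenerate form on $\mathbb Z_{2^j}$ is $q(x)=\xi^{x^2}$, with $\xi$ a root of unity of order $2^{j+1}$. Its orthogonal group is therefore $\{\pm1\}$.

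**Case $k=5$, with two nontrivial orbits.** Both orbits contribute 1. By (C1), each stabilizer is trivial, or is a Klein four-group $H$ with nontrivial class. In the latter case $G$ is $D_8$, $S_4$ or $A_5$, and $H$ is not self-normalizing. So $H$ fixes two different elements $a,b$ of the same orbit. Then $a-b\ne0$ is fixed by $H$ and has trivial class on $H$, a contradiction.

So both orbits are free, and
$$|A|=1+2|G|\in\{11,17,29,41,43,49,121\}.$$
The form $q$ takes at most three values. But if an odd prime $p$ divides $|A|$, a nondegenerate form takes at least $(p+1)/2$ values. Here $p\ge7$, a contradiction.

**Case $k\in\{5,6\}$, with one nontrivial orbit** (for $k=6$, compare [DS]). The form $q$ is constant on $A\setminus\{0\}$. Its Gauss sum has modulus $\sqrt{|A|}$, so $|A|-2\le\sqrt{|A|}$. Thus $A$ is $\mathbb Z_2$, $\mathbb Z_3$ or $\mathbb Z_2^2$.

Let $p$ be the exponent of $A$. Fix $a\ne0$, and put $H=G_a$ and $\alpha=\alpha_a$. Then $[G:H]=|A|-1$ and $\alpha^p=1$.

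*Suppose $k=6$.* Only the identity of $H$ is $\alpha$-regular. Elements of order prime to $p$ are always regular, so $H$ is a $p$-group of square order. Thus $|G|$ is $4^j$, $2\cdot9^j$ or $3\cdot4^j$. By (C1), $|G|$ is 12 or 18. The group $H$ is not cyclic, since $\alpha\neq1$. Two possibilities remain.

- If $G=D_{12}$ and $A=\mathbb Z_2^2$, then Lemma 10, with $h$ central in $G$, gives $\alpha=1$.
- If $G=\mathbb Z_3^2\rtimes\mathbb Z_2$ and $A=\mathbb Z_3$, an involution inverts $H$, and so acts trivially on $H^2(H,\mathbb C^\times)$. Hence $\alpha=\alpha_{-a}=\alpha^{-1}$, and again $\alpha=1$.

Both are contradictions.

*Suppose $k=5$.* The contribution is 2. If $\alpha=1$, then $H=\mathbb Z_2$ and $|G|\in\{2,4,6\}$, contrary to (C1). So $\alpha\ne1$. Cyclic groups and $Q_8$ have trivial Schur multiplier. Inspecting the Sylow subgroups in (C1) then gives $p=2$ and $G\in\{D_8,S_4,A_5\}$.

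If $A=\mathbb Z_2$, then $H=G$. The nontrivial classes of $D_8,S_4,A_5$ have respectively $2,3,4$ irreducible projective representations. So $G=D_8$.

If $A=\mathbb Z_2^2$, then $G=S_4$ and $H=D_8$. By Lemma 10, $\alpha$ is trivial on the Klein four-subgroup of $H$ that contains transpositions. But the nontrivial class of $D_8$ is nontrivial on both Klein four-subgroups, because their preimages in $D_{16}$ are nonabelian. This contradiction completes the proof. ∎

## 9. Existence and counting

It remains to count the actions allowed by Proposition 11 and to find their fusion rules. Up to isometry, the groups $\mathbb Z_{11},\mathbb Z_8,\mathbb Z_4,\mathbb Z_2$ carry respectively $2,4,4,2$ nondegenerate quadratic forms.

First, inversion lifts to a braided $\mathbb Z_2$-action. For $\mathbb Z_{11}$ the braiding is given by a bicharacter, and inversion acts strictly. For $q(x)=\xi^{x^2}$ on $\mathbb Z_{2^j}$, take $\mathrm{Vec}_{\mathbb Z_{2^{j+1}}}$ with braiding $\xi^{xy}$. Then $\mathcal C(A,q)$ is the category of modules over the group algebra of the transparent subgroup $\{0,2^j\}$. Inversion acts strictly and preserves this algebra, so the action descends.

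Pull this action back along $G\to O(A,q)$, and call the result the *base action*. For $A=\mathbb Z_2$, the base action is the trivial one. All classes $\alpha_a$ of the base action are trivial, since it factors through a cyclic group.

The isomorphism classes of braided autoequivalences of $\mathcal C(A,q)$ form the group $O(A,q)$, and the tensor automorphisms of the identity functor form $\widehat A$ [EGNO, §8.4]. So the actions inducing a given map $G\to O(A,q)$ form a torsor over $H^2(G,\widehat A)$. Using the base action, we identify them with classes of extensions
$$1\to\widehat A\to\Gamma\to G\to1.$$
The class $\alpha_a$ is obtained by restricting the extension class to $G_a$ and evaluating at $a$.

We must identify actions related by $O(A,q)$ or by automorphisms of $G$. Conjugation by $O(A,q)$ changes nothing: either that group is trivial, or $G$ is abelian and $-1$ is realized by an element of $G$. Automorphisms of $G$ that preserve the map to $O(A,q)$ fix the base action, and they act naturally on extensions.

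In each case below the orbits contribute 7 in total. The equivariantization is integral, hence premodular, and its Müger centre is $\mathrm{Rep}(G)$.

**The pair $(\mathbb Z_2,\mathbb Z_{11})$.** Here $H^2(G,\widehat A)=0$, so there are 2 categories. The identities
$$I(a)\otimes I(b)=I(a+b)\oplus I(a-b),\qquad I(0)=\mathbf 1\oplus\chi \tag{5}$$
give the fusion rules of $\mathrm{Rep}(D_{22})$.

**The pair $(\mathbb Z_2,\mathbb Z_8)$.** Here $H^2(G,\widehat A)=\mathbb Z_2$, so there are $4\cdot2=8$ categories. The simple objects are $I(1),I(2),I(3)$ and four invertible objects. The rules (5) hold, and each lift of $4\in A$ sends $I(a)$ to $I(a+4)$.

The object $I(2)$ generates a braided Tambara–Yamagami category containing all four invertible objects. The invertible objects of such a category form an elementary abelian 2-group [Si]. This determines the fusion rules to be those of $\mathrm{Rep}(D_{16})$.

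**The pair $(V,\mathbb Z_4)$.** Up to $\mathrm{Aut}(V)$, we have $V=\langle g,h\rangle$, where $h$ acts trivially on $A$ and $g$ acts by $-1$. Let $\widehat A=\langle c\rangle$, and take lifts $\tilde g,\tilde h\in\Gamma$. Write $\tilde g\tilde h\tilde g^{-1}=c^l\tilde h$ and $\tilde h^2=c^i$.

The condition $\alpha_2\ne1$ says that $l$ is odd. Conjugating $\tilde h^2$ by $\tilde g$ gives $-i\equiv2l+i\pmod4$. So $i$ is odd, and we may choose $\tilde h$ with $\tilde h^2=c$. There are exactly four extension classes, given by
$$\tilde g\tilde h\tilde g^{-1}\in\{\tilde h^{-1},\tilde h^3\},\qquad\tilde g^2\in\{1,c^2\}.$$
The two with $\tilde h^{-1}$ give $\Gamma=D_{16}$ and $Q_{16}$. The two with $\tilde h^3$ both give $SD_{16}$, and the automorphism $g\mapsto gh$ interchanges them. So there are three categories for each of the four forms.

The simple objects are the four characters of $V$, one object $T$ over $2$, and two objects $Y_1,Y_2$ over $\{\pm1\}$. All characters fix $T$. The character $\rho$ with kernel $\langle h\rangle$ fixes each $Y_i$, and the other two nontrivial characters interchange $Y_1$ and $Y_2$. Hence $T\otimes T$ is the sum of the four characters, and
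$$T\otimes Y_i=Y_1\oplus Y_2,\qquad Y_i\otimes Y_i^*=\mathbf 1\oplus\rho\oplus T.$$
These are the fusion rules of $\mathrm{Rep}(D_{16})$ if $Y_1$ is self-dual, and those of $\mathrm{Rep}(SD_{16})$ otherwise.

Since $h$ acts trivially in the base action, the invertible objects of $\mathcal D^{\langle h\rangle}$ form the character group of $\langle\tilde h\rangle$, with $g$ acting through conjugation by $\tilde g$. The object $Y_1$ is induced from a faithful character. So it is self-dual exactly when $\tilde g$ inverts $\tilde h$. We obtain 8 categories with the rules of $\mathrm{Rep}(D_{16})$ and 4 with those of $\mathrm{Rep}(SD_{16})$.

**The pairs $(A_4,\mathbb Z_2)$ and $(D_8,\mathbb Z_2)$.** The base action is trivial. An equivariant object over $a\in A$ is therefore a representation of $\Gamma$ on which $\widehat A$ acts by $a$. So the fusion rules are those of $\mathrm{Rep}(\Gamma)$. Nontriviality of the class says that $\Gamma$ is a Schur cover of $G$.

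For $G=A_4$ the cover is $SL_2(3)$. For $G=D_8$ it is $D_{16}$, $Q_{16}$ or $SD_{16}$. In each case $\widehat A$ is the centre of $\Gamma$, so the $\mathrm{Aut}(G)$-orbits of extensions correspond to the isomorphism types of $\Gamma$. The groups $D_{16}$ and $Q_{16}$ have the same fusion rules.

With two forms on $\mathbb Z_2$, this gives 2 categories with the rules of $\mathrm{Rep}(SL_2(3))$, 4 with those of $\mathrm{Rep}(D_{16})$, and 2 with those of $\mathrm{Rep}(SD_{16})$.

Adding the six categories of Proposition 8, there are
$$2+8+(8+4)+2+(4+2)+6=36$$
non-symmetric categories. Together with the sixteen symmetric ones, this proves Theorem 1. ∎

## References

[ABPP] M. Alekseyev, W. Bruns, S. Palcoux, F. Petrov, *Classification of integral modular data up to rank 13*, arXiv:2302.01613.

[B] P. Bruillard, *Rank 4 premodular categories*, New York J. Math. 22 (2016).

[BCPT] J. Berean-Dutcher, C. Córdova, J. Parra-Martinez, R. Tuddenham, *The Anyon Atlas*, arXiv:2610.25439.

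[BGNPRW] P. Bruillard, C. Galindo, S.-H. Ng, J. Plavnik, E. Rowell, Z. Wang, *Classification of super-modular categories by rank*, arXiv:1705.05293.

[BN] S. Burciu, S. Natale, *Fusion rules of equivariantizations of fusion categories*, J. Math. Phys. 54 (2013).

[BNRW] P. Bruillard, S.-H. Ng, E. Rowell, Z. Wang, *On classification of modular categories by rank*, IMRN (2016).

[BO] P. Bruillard, C. Ortiz, *Classification of rank 5 premodular categories*, J. Math. Phys. 59 (2018); arXiv:1612.08769.

[Br] A. Bruguières, *Catégories prémodulaires, modularisations et invariants des variétés de dimension 3*, Math. Ann. 316 (2000).

[De] T. Deshpande, *Modular categories, crossed S-matrices and Shintani descent*, IMRN (2017).

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).

[DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015).

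[DS] J. Dong, A. Schopieray, *Near-integral fusion*, arXiv:2407.15955.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[ENO1] P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010).

[ENO2] P. Etingof, D. Nikshych, V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. 226 (2011).

[JMNR] C. Jones, S. Morrison, D. Nikshych, E. Rowell, *Rank-finiteness for G-crossed braided fusion categories*, arXiv:1902.06165.

[MPS] S. Morrison, E. Peters, N. Snyder, *Categories generated by a trivalent vertex*, Selecta Math. 23 (2017).

[NRW] S.-H. Ng, E. Rowell, X.-G. Wen, *Classification of modular data up to rank 12*, arXiv:2308.09670.

[NS] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007).

[O1] V. Ostrik, *Fusion categories of rank 2*, Math. Res. Lett. 10 (2003); *Pre-modular categories of rank 3*, Mosc. Math. J. 8 (2008).

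[O2] V. Ostrik, *On formal codegrees of fusion categories*, Math. Res. Lett. 16 (2009).

[RSW] E. Rowell, R. Stong, Z. Wang, *On classification of modular tensor categories*, Comm. Math. Phys. 292 (2009).

[S1] A. Schopieray, *Fixed-point-free fusion automorphisms*, arXiv preprint (2023).

[S2] A. Schopieray, *Modular fusion categories with few twists*, arXiv:2509.02501.

[Si] J. Siehler, *Braided near-group categories*, arXiv:math/0011037.

[TW] I. Tuba, H. Wenzl, *On braided tensor categories of type BCD*, arXiv:math/0301142.

[VV] A. Vera López, J. Vera López, *Classification of finite groups according to the number of conjugacy classes*, Israel J. Math. 51 (1985).
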